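\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\sgn}{sgn}

\title{The position of the geodesic in a strip via four interlacing walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the law of the position of the bi-infinite geodesic in exponential last passage percolation between two walls. This is the confined polymer whose ground state energy was computed by Krug and Tang in 1994. For every width and all boundary rates, the law is given by a double integral of a product of two pfaffians. When the path is bound to neither wall, its rescaled position has a new elementary limiting density, which replaces the arcsine law found at the triple point. We also obtain the limit laws in all other phases and in the critical window. The same method gives the derivative of the stationary current of the open TASEP with respect to the rate of any bond, and shows that it has the same limiting profile.
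\end{abstract}

\section{Introduction and main results}

\textbf{Background.\ } Last passage percolation (LPP) on a strip is a zero temperature model of a directed polymer confined between two walls. Krug and Tang~\cite{KT} computed its ground state energy from the exact solution~\cite{DEHP} of the totally asymmetric simple exclusion process (TASEP) with open boundaries, and located the transitions at which the optimal path unbinds from the walls. The derivatives of this energy in the two boundary parameters measure the contact with the walls. They do not say how the path is distributed in between.

For point-to-point and stationary problems in the plane, the position of the path is the subject of~\cite{Liu,MT}. On a cylinder it is uniform by symmetry. For a single attractive wall, see~\cite{BLD,DZ}. On the strip, Barraquand, Corwin and Yang~\cite{BCY} described the stationary profile of passage times as one layer of a pair of interlacing walks. By a familiar argument, used on the cylinder in~\cite{GK}, the geodesic sits at the maximum of the sum of two independent stationary profiles. The increments of these profiles are in general correlated across the whole strip, and as far as we know the law of the maximizer has not been found.

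We find it here. The two walks describing the past and the two describing the future can be stacked into one family of \emph{four} interlacing walks, and the geodesic is the point where the middle two touch. The end weights of this family are those of a Schur process with two free boundaries, weighted by odd columns~\cite{BBNV1,BBNV2}. We borrow from that theory, and from~\cite{BR,St}, the fact that such boundary weights are pfaffians and remain so under the evolution. The short proof of the case we need is included.

\medskip\noindent
\textbf{Outline.\ } The results on the geodesic are stated next. Section~\ref{sec:tasep} treats the response of the open TASEP to a defect, Section~\ref{sec:dens} defines the limit densities, and Section~\ref{sec:proofs} contains the proofs.

\medskip\noindent
\textbf{Main results.\ } Fix $N\ge1$ and $\alpha,\beta>0$, and put $u=\alpha-\frac12$, $v=\beta-\frac12$. The vertices of the strip $\{(m,n)\in\Z^2:0\le m-n\le N\}$ carry independent exponential weights. The rate is $\alpha$ on the wall $m-n=0$, $\beta$ on the wall $m-n=N$, and $1$ elsewhere. An up-right path in the strip is a \emph{geodesic} if each of its finite segments has maximal weight among the up-right paths in the strip with the same endpoints. Almost surely there is exactly one bi-infinite geodesic (Lemma~\ref{lem:red}). It passes from row $n=0$ to row $n=1$ along an edge
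\[
(X,0)\to(X,1),\qquad X\in\{1,\dots,N\}.
\]
By the ergodic theorem, $\PP(X=j)$ is also the fraction of its vertical steps that start from the diagonal $m-n=j$.

Let $\ell(y)=\frac14e^{-|y|/2}$, and define odd functions on $\R$ by
\[
\phi^u_0(y)=\sgn(y)\,e^{-u|y|},\qquad \phi^u_k=\phi^u_{k-1}*\ell\quad(k\ge1).
\]
For an odd function $f$ we write
\begin{equation}\label{eq:D}
D[f](a,b)=f'(0)f(a+b)-f'(a)f(b)-f(a)f'(b).
\end{equation}
This is the derivative of a $4\times4$ pfaffian, see~\eqref{eq:Psi}. Integrals written without limits are over $(0,\infty)$.

\begin{thm}\label{thm:exact}
Let $\alpha+\beta>1$ and $Z_N=\int\phi^u_N(a)e^{-va}\dd a$. For $1\le j\le N$,
\begin{equation}\label{eq:exact}
\PP(X=j)=\frac{4}{Z_N^2}\iint (1+2\partial_a)D[\phi^u_j](a,b)\cdot(1+2\partial_b)D[\phi^v_{N+1-j}](a,b)\dd a\dd b .
\end{equation}
The right side is a rational function of $(\alpha,\beta)$, and this rational function equals $\PP(X=j)$ for all $\alpha,\beta>0$.
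\end{thm}

For instance, $N=3$ and $\alpha=\beta=1$ give the probabilities $\frac8{25},\frac9{25},\frac8{25}$. We now let $N\to\infty$.

\begin{thm}\label{thm:limit}
Let $\alpha,\beta$ depend on $N$, with $u\sqrt{8N}\to U$ and $v\sqrt{8N}\to V$, where $U,V\in(-\infty,\infty]$.
\begin{enumerate}
\item[(i)] If $U+V>0$ and $j/N\to x\in(0,1)$, then $N\,\PP(X=j)\to\rho_{U,V}(x)$, where $\rho_{U,V}$ is defined in Section~\ref{sec:dens}. It is a probability density on $(0,1)$, and $X/N$ converges in law to it.
\item[(ii)] If $U+V\le0$, then $X/N$ still converges in law. Its limiting distribution function is the real analytic continuation in $(U,V)$ of $\int_0^x\rho_{U,V}$.
\end{enumerate}
\end{thm}

Fixed rates $\alpha,\beta>\frac12$ form the unbound, or maximal current, phase and correspond to $U=V=\infty$. Its border $\alpha=\frac12<\beta$ corresponds to $U=0$, $V=\infty$. In both cases the density is elementary.

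\begin{thm}\label{thm:closed}
Let
\[
K(x)=\frac{\arccos x}{\sqrt{1-x^2}},\qquad Q(x)=\frac{6xK(x)+4x-2}{(1+x)^2}.
\]
Then
\begin{align}
\rho_{\infty,\infty}(x)&=3+\frac8\pi-\frac{Q(x)+Q(1-x)}{\pi\,x(1-x)},\label{eq:mc}\\
\rho_{0,\infty}(x)&=1+\frac1\pi\left(\frac{\arccos\sqrt x}{x^{1/2}(1-x)^{3/2}}+\frac{1-2K(x)}{1-x}+\frac{2\,(1-x-K(1-x))}{2-x}\right).\label{eq:mixed}
\end{align}
\end{thm}

At the center, $\rho_{\infty,\infty}(\frac12)=3+\frac8\pi-\frac{64}{9\sqrt3}\approx1.4409$. As $x\to0$ we have $\rho_{\infty,\infty}(x)\sim(3+\frac{64}{5\pi})x$ and $\rho_{0,\infty}(x)\sim\frac1{2\sqrt x}$. Thus the density vanishes linearly at a wall in the unbound phase, and diverges at a critical wall.

Up to the symmetry $(\alpha,\beta,X)\leftrightarrow(\beta,\alpha,N+1-X)$, the next theorem covers all remaining fixed rates. For $\alpha<\frac12$ and $j\ge1$ put
\[
\pi_\alpha(j)=(1-2\alpha)\sum_{n\ge j-1}\frac1{n+1}\binom{2n}{n}\big(\alpha(1-\alpha)\big)^n .
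\]

\begin{thm}\label{thm:bound}
\begin{enumerate}
\item[(i)] If $\alpha=\beta=\frac12$, then $\PP(X=j)=4^{1-N}\binom{2j-2}{j-1}\binom{2N-2j}{N-j}$, the discrete arcsine law.
\item[(ii)] If $\alpha<\frac12$ and $\alpha<\beta$, then $\PP(X=j)\to\pi_\alpha(j)$ for each $j$, and $\sum_j\pi_\alpha(j)=1$.
\item[(iii)] If $\alpha=\beta<\frac12$, then $\PP(X=j)=\PP(X=N+1-j)\to\frac12\pi_\alpha(j)$ for each $j$.
\end{enumerate}
\end{thm}

All these statements concern one row, averaged over the weights. We do not study correlations between rows.

\section{An exclusion process interpretation}\label{sec:tasep}

Consider the TASEP on the sites $1,\dots,N$ with positive rates $p=(p_0,\dots,p_N)$. Particles enter at rate $p_0$, jump from $i$ to $i+1$ at rate $p_i$, and leave at rate $p_N$. This process describes the level sets of the passage time in the strip with rate $p_i$ on the diagonal $m-n=i$. Let $J(p)$ be its stationary current.

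The current is known for $p=(\alpha,1,\dots,1,\beta)$~\cite{DEHP}, but that solution does not survive the change of one bulk rate. The dependence of $J$ on the position of a defect, called the edge effect, has been studied by simulation and by mean field approximations~\cite{CL,DZS}. There are exact expansions around a blocked bond~\cite{SN}, and simulations of a weak defect at the center~\cite{SPS}. We compute the first order effect of a weak defect at any position. The starting point holds for arbitrary rates.

\begin{thm}\label{thm:deriv}
Let $\eta,\xi\in\{0,1\}^N$ be independent stationary configurations, and let $S_k=\sum_{l\le k}(1-\eta_l-\xi_l)$ for $0\le k\le N$. For $0\le i\le N$,
\[
\frac{\partial J}{\partial p_i}=\PP\big(S_k>S_i\text{ for all }k\ne i\big).
\]
\end{thm}

Since $J$ is homogeneous of degree one, the numbers $p_i\,\partial_{p_i}\log J$ therefore form a probability distribution on the bonds. It is computed by four walks again, now with steps in $\{0,1\}$. For $-1<r\le1$ and $d\in\Z$, let $\psi^r_0$ be the odd function equal to $r^{d-1}$ for $d\ge1$, and put
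\begin{gather*}
\psi^r_{k+1}(d)=\tfrac14\psi^r_k(d-1)+\tfrac12\psi^r_k(d)+\tfrac14\psi^r_k(d+1),\qquad
\bar\psi^r_k(d)=\tfrac12\psi^r_k(d)+\tfrac12\psi^r_k(d+1),\\
\Delta^r_k(a,b)=\psi^r_{k-1}(1)\,\psi^r_k(a+b)+\bar\psi^r_{k-1}(a-1)\,\bar\psi^r_{k-1}(b-1)-\bar\psi^r_{k-1}(a)\,\bar\psi^r_{k-1}(b).
\end{gather*}

\begin{thm}\label{thm:tasep}
Fix $\alpha,\beta\ge\frac12$, not both equal to $\frac12$, and put $r=\alpha^{-1}-1$, $r'=\beta^{-1}-1$. At $p=(\alpha,1,\dots,1,\beta)$ and for $1\le i\le N-1$,
\begin{equation}\label{eq:tasep}
\frac{\partial J}{\partial p_i}=\frac{\sum_{a,b\ge1}\Delta^r_i(a,b)\,\Delta^{r'}_{N-i}(a,b)}{16\,\big(\sum_{a\ge1}\psi^r_i(a)\,\psi^{r'}_{N-i}(a)\big)^2}.
\end{equation}
The right side is rational in $(\alpha,\beta)$, and as such it gives the derivative for all $\alpha,\beta>0$. If $i/N\to x\in(0,1)$, then
\[
4N\,\frac{\partial J}{\partial p_i}\longrightarrow\rho_{U,V}(x).
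\]
Here $U=0$ if $\alpha=\frac12$ and $U=\infty$ if $\alpha>\frac12$, and $V$ is determined by $\beta$ in the same way.
\end{thm}

In the maximal current phase, for example, the derivative at the central bond is asymptotic to $(\frac34+\frac2\pi-\frac{16}{9\sqrt3})/N\approx0.3602/N$.

\section{Definition of the limit densities}\label{sec:dens}

Let $\gamma_x$ be the centered Gaussian density of variance $x>0$. Define
\[
f^U_x=\big(\sgn(\cdot)\,e^{-U|\cdot|}\big)*\gamma_x\quad(U\in\R),\qquad f^\infty_x(y)=x^{-3/2}\,y\,e^{-y^2/2x}.
\]
In particular $f^0_x(y)=\operatorname{erf}(y/\sqrt{2x})$. These functions are smooth, odd, and positive for $y>0$. For $U,V\in(-\infty,\infty]$ with $U+V>0$, set
\begin{equation}\label{eq:rho}
\rho_{U,V}(x)=\frac1{2Z_{U,V}^2}\iint D[f^U_x](a,b)\,D[f^V_{1-x}](a,b)\dd a\dd b,\qquad Z_{U,V}=\int f^U_x(a)f^V_{1-x}(a)\dd a .
\end{equation}
Both factors in the last integral solve the heat equation with Dirichlet condition at $0$, so $Z_{U,V}$ does not depend on $x$.

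The operator $D$ comes from the following pfaffian. If $f$ is odd and $y_1,\dots,y_4$ have successive gaps $a=y_1-y_2$, $g=y_2-y_3$, $b=y_3-y_4$, then $\pf[f(y_i-y_j)]_{1\le i,j\le4}$ equals
\begin{equation}\label{eq:Psi}
\Psi[f](a,g,b)=f(a)f(b)-f(a+g)f(g+b)+f(a+g+b)f(g).
\end{equation}
It vanishes when $a$, $g$ or $b$ does, and $D[f]=\partial_g\Psi[f]$ at $g=0$.

\section{Proofs}\label{sec:proofs}

\textbf{Reduction to random walks.\ } Under $\PP^0$, let $L_1,L_2$ be independent walks on $\{0,\dots,N\}$, started at $0$, with exponential steps of rate $\frac12$. Put
\[
M=\max_{1\le j\le N}\big(L_2(j)-L_1(j-1)\big),\qquad \hat M=M+L_1(N)-L_2(N),\qquad W=e^{-uM-v\hat M}.
\]
We have $0\le M\le L_2(N)$ and $0\le\hat M\le L_1(N)$. Hence $W$ is integrable for all $u,v>-\frac12$. Let $\PP^{u,v}$ be the probability measure with density proportional to $W$ with respect to $\PP^0$.

Passage times satisfy $G(m,n)=\omega(m,n)+\max\{G(m-1,n),G(m,n-1)\}$, where $\omega$ is the weight and vertices outside the strip are omitted. So the row profiles $(G(n+j,n)-G(n,n))_{0\le j\le N}$ form a Markov chain in $n$. We use the following result.

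\medskip\noindent
\textbf{Theorem} (\cite[Theorem 1.3]{BCY})\textbf{.} \emph{Let $a,ac_1,ac_2\in(0,1)$. Give the strip geometric weights with parameter $a^2$ in the bulk and $ac_1$, $ac_2$ on the two walls. Take two independent walks $L_1,L_2$ with geometric steps of parameter $a$, and reweight their law by $c_1^Mc_2^{\hat M}$. Then the law of $L_1$ is stationary for the row profile.}

\medskip
Take $(a,c_1,c_2)=(e^{-\delta/2},e^{-\delta u},e^{-\delta v})$, multiply all variables by $\delta$, and let $\delta\to0$. The bounds on $M,\hat M$ make the reweighting uniformly integrable, and the recursion is continuous. Hence the law of $L_1$ under $\PP^{u,v}$ is stationary for our model, as remarked in~\cite{BCY}.

\begin{lem}\label{lem:red}
Almost surely there is a unique bi-infinite geodesic. If $(L_1,L_2)$ and $(L_1',L_2')$ are independent with law $\PP^{u,v}$, then $X$ has the law of
\begin{equation}\label{eq:argmax}
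\operatorname*{arg\,max}_{1\le j\le N}\big(L_1(j)-L_2'(j-1)\big).
\end{equation}
\end{lem}

\begin{proof}
Call $n$ a barrier if $\omega(n,n)$ exceeds the sum of all other weights in the rows $n-N,\dots,n+N$. Any vertex of row $n-N$ can be joined to any vertex of row $n+N$ through $(n,n)$. So if $n$ is a barrier, every geodesic meeting these two rows contains $(n,n)$. Almost surely there are infinitely many barriers in both directions, and geodesics between given vertices are unique. The geodesics between distant barriers therefore stabilize, and their limit is the only bi-infinite geodesic.

Start the recursion in row $-R$ from any profile. Once there is a barrier in $[-R+N,-N]$, the profile in row $0$ depends neither on $R$ nor on the initial profile. Call it $B$. It is a function of the rows $n\le0$, and a stationary start shows that it has the law of $L_1$ under $\PP^{u,v}$.

The rotation $(m,n)\mapsto(N+1-m,1-n)$ exchanges the two walls and sends $(j,1)$ to $(N+1-j,0)$. The rows $n\ge1$ thus give an independent profile $B'$, with the law of $L_1$ under $\PP^{v,u}$. Splitting the geodesic between rows $0$ and $1$ shows that $X$ maximizes $B(j)+B'(N+1-j)$.

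Finally, reversing the order of the steps and exchanging the two walks preserves $\PP^0$ and exchanges $M$ with $\hat M$. So we may take $B'(k)=L_2'(N)-L_2'(N-k)$, which gives~\eqref{eq:argmax}.
\end{proof}

\noindent
\textbf{Free boundaries and pfaffians.\ } Below, $E,E_1,E_2,\dots$ are independent exponential variables of rate $\frac12$. Note that $E_1-E_2$ has density $\ell$. Increasing walks $y_1>\dots>y_n$ \emph{interlace} if $y_{i+1}(k)<y_i(k-1)$ for all $i<n$ and all steps $k$.

\begin{lem}\label{lem:pf}
Run $n$ independent walks with steps distributed as $E$ backwards for $k$ steps, from $y(k)=y$ with $y_1>\dots>y_n$. For $n=2$ and $n=4$ respectively,
\begin{align*}
\EE\big[e^{-u(y_1(0)-y_2(0))};\text{ interlacing}\big]&=\phi^u_k(y_1-y_2),\\
\EE\big[e^{-u(y_1(0)-y_2(0))-u(y_3(0)-y_4(0))};\text{ interlacing}\big]&=\pf\big[\phi^u_k(y_i-y_j)\big]_{1\le i,j\le4}.
\end{align*}
The same holds for walks run forwards from $y$, with the weight placed at the final time.
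\end{lem}

\begin{proof}
For $k=0$ and $n=4$, the last two terms of~\eqref{eq:Psi} cancel, so the formula holds. For $k=0$ and $n=2$ it is the definition.

For the induction, let $x_i=y_i-E_i$ and let $F$ be antisymmetric. Given $x_i<y_{i+1}$, the variables $x_i$ and $x_{i+1}$ are independent and identically distributed, by lack of memory. So if no constraint is placed on $x_{i+1}$, the constraint $x_i>y_{i+1}$ can be removed from an expectation of $F(x)$. Removing the constraints in the order $i=n-1,\dots,1$ gives
\[
\EE[F(x);\ x_i>y_{i+1}\text{ for all }i<n]=\EE F(x).
\]
Each index occurs exactly once in each term of a pfaffian. The unconstrained expectation therefore replaces each entry $\phi^u_{k-1}$ by $\phi^u_{k-1}*\ell$. Everything is integrable because $u>-\frac12$. The forward statement follows from the reflection $y_i\mapsto-y_{n+1-i}$.
\end{proof}

Suppose that $u+v>0$. Then
\[
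\frac{W}{u+v}=\int_M^\infty e^{-ua_0-v(a_0+L_1(N)-L_2(N))}\dd a_0,
\]
and $a_0>M$ says that $L_1$ and $L_2-a_0$ interlace. So $\PP^{u,v}$ is, after normalization, the law of the steps of an interlacing pair with the following measure. The initial gap has Lebesgue measure, the steps are independent copies of $E$, and the weight is $\exp(-u\cdot\text{initial gap}-v\cdot\text{final gap})$.

Lebesgue measure is translation invariant, so we may use the gap at any time $j$ as the free variable instead of the initial one. By Lemma~\ref{lem:pf}, the total mass is
\begin{equation}\label{eq:Z}
Z_N=\int\phi^u_j(a)\,\phi^v_{N-j}(a)\dd a\qquad(0\le j\le N).
\end{equation}
Let $(y_1,y_2)$ be the pair attached to $(L_1',L_2')$, and $(y_3,y_4)$ the pair attached to $(L_1,L_2)$. We are free to translate each pair vertically. By~\eqref{eq:argmax}, $X$ maximizes $y_3(k)-y_2(k-1)$. The inequality $y_3(k)<y_2(k-1)$ is exactly the interlacing condition between the middle walks. So if we lower the upper pair until the four walks cease to interlace, the contact occurs at step $X$.

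\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Translate the pairs so that $y_2(j-1)=y_3(j)=0$, and use $a=y_1(j-1)$ and $b=-y_4(j)$ as the free variables. Then
\[
y(j-1)=(a,\,0,\,-E_3,\,-b-E_4),\qquad y(j)=(a+E_1,\,E_2,\,0,\,-b).
\]
The event $X=j$ and the interlacing within each pair together amount to three conditions: the four walks interlace up to time $j-1$; they interlace from time $j$ on; and $E_3<b$, $E_2<a$.

Given $a$ and $b$, the steps before $j$ together with $E_3,E_4$ are independent of the steps after $j$ together with $E_1,E_2$. Lemma~\ref{lem:pf} gives
\[
Z_N^2\,\PP(X=j)=\iint\Lambda^u_j(a,b)\,\Lambda^v_{N+1-j}(b,a)\dd a\dd b,
\]
where
\[
\Lambda^u_j(a,b)=\EE\big[\Psi[\phi^u_{j-1}](a,\,E_3,\,b+E_4-E_3);\ E_3<b\big].
\]
As in the proof of Lemma~\ref{lem:pf}, the constraint $E_3<b$ can be removed. With $\chi(y)=\EE\,\phi^u_{j-1}(y+E)$, formula~\eqref{eq:Psi} then gives
\[
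\Lambda^u_j(a,b)=\phi^u_{j-1}(a)\phi^u_j(b)-\chi(a)\chi(b)+\chi(0)\chi(a+b).
\]
Write $\phi=\phi^u_j$. Since $\phi(y)=\EE\chi(y-E)$, we have $\chi=\phi+2\phi'$. Similarly $\phi^u_{j-1}=\chi-2\chi'=\phi-4\phi''$ on $(0,\infty)$. Substituting and using $\phi(0)=0$, we find
\[
\Lambda^u_j=2D[\phi]+4\big(\phi'(0)\phi'(a+b)-\phi''(a)\phi(b)-\phi'(a)\phi'(b)\big)=2(1+2\partial_a)D[\phi].
\]
This proves~\eqref{eq:exact}, because $D[f]$ is symmetric in $a,b$.

For $u\neq\frac12$ and $y>0$, induction shows that $\phi^u_k(y)=c\,e^{-uy}+P(y)e^{-y/2}$, where $P$ is a polynomial and all coefficients are rational in $u$. So the right side of~\eqref{eq:exact} is rational in $(u,v)$. By Lemma~\ref{lem:red} and the bounds on $M,\hat M$, the left side is real analytic on $u,v>-\frac12$. The identity therefore extends to this whole domain.
\end{proof}

\noindent
\textbf{Asymptotics.\ } Put $\sigma=\sqrt{8N}$.

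\begin{lem}\label{lem:clt}
Suppose $U_N=\sigma u\to U\in(-\infty,\infty]$ and $k/N\to x>0$. There are constants $c_N>0$, independent of $k$, such that $F_N(y)=c_N\phi^u_k(\sigma y)$ has the following properties for $m=0,1,2$. The derivative $F_N^{(m)}$ converges pointwise to $(f^U_x)^{(m)}$, and for each real $\kappa<U$ we have $|F_N^{(m)}(y)|\le Ce^{-\kappa|y|}$ for all large $N$.
\end{lem}

\begin{proof}
Let $G_N(y)=\sigma\,\ell^{*k}(\sigma y)$. Then
\[
G_N^{(m)}(y)=\frac1{2\pi}\int_\R(\mathrm{i}s)^me^{\mathrm{i}sy}\Big(1+\frac{s^2}{2N}\Big)^{-k}\dd s .
\]
Fix $\theta\ge0$. For $s=t\pm\mathrm{i}\theta$ we have $|1+\frac{s^2}{2N}|\ge(1-\frac{\theta^2}{2N})(1+\frac{t^2}{2N})$. Moreover $(1+\frac{t^2}{2N})^k\ge(1+\frac{kt^2}{6N})^3$ for $k\ge3$. For $m\le3$, dominated convergence shows that $G_N^{(m)}\to\gamma_x^{(m)}$ uniformly. Shifting the contour by $\pm\mathrm{i}\theta$ shows that $|G_N^{(m)}(y)|\le C_\theta e^{-\theta|y|}$ for large $N$.

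If $U$ is finite, take $c_N=1$. Then $F_N=(\sgn(\cdot)e^{-U_N|\cdot|})*G_N$, and both claims follow on choosing $\theta>|\kappa|$.

If $U=\infty$, take $c_N=\sqrt{\pi/2}\;U_N^2$ and integrate by parts. This gives
\[
F_N=-\sqrt{2\pi}\,\big(\tfrac12U_Ne^{-U_N|\cdot|}\big)*G_N'.
\]
The first factor is an approximate identity whose exponential moments of any fixed order stay bounded. Since $-\sqrt{2\pi}\,\gamma_x'=f^\infty_x$, the claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
(i) Choose $\kappa<U$ and $\kappa'<V$ with $\kappa+\kappa'>0$. Replace $a,b$ by $\sigma a,\sigma b$ in~\eqref{eq:exact} and~\eqref{eq:Z}. The constants $c_N$ cancel, each $D$ contributes a factor $\sigma^{-1}$, and $1+2\partial$ becomes $1+2\sigma^{-1}\partial$. By Lemma~\ref{lem:clt} the rescaled double integrand is $O(e^{-(\kappa+\kappa')(a+b)})$. Dominated convergence gives $\frac{\sigma^2}{4}\PP(X=j)\to2\rho_{U,V}(x)$, which is the local limit. Since $j$ is an arbitrary sequence with $j/N\to x$, the convergence is uniform on compact subsets of $(0,1)$.

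It remains to show that no mass escapes to the walls. By symmetry we consider the left one. Fix $j=\lfloor xN\rfloor$. Let $A$ and $A'$ be the maxima, over $k\le j$ and over $k>j$ respectively, of
\[
\big(y_3(k)-y_3(j)\big)-\big(y_2(k-1)-y_2(j)\big).
\]
Then $\{X\le j\}\subset\{A\ge\sigma g\}\cup\{A'<\sigma g\}$ for any $g>0$. Place the pairs so that $y_2(j)-y_3(j)=\sigma g$. The events $A<\sigma g$ and $A'<\sigma g$ now say that the four walks interlace before and after time $j$, respectively. Write $f=f^U_x$ and $\tilde f=f^V_{1-x}$. Using the gaps at time $j$ as free variables, Lemmas~\ref{lem:pf} and~\ref{lem:clt} give
\begin{align*}
\PP(A\ge\sigma g)&\to Z_{U,V}^{-2}\iint\big(f(a+g)f(g+b)-f(a+g+b)f(g)\big)\tilde f(a)\tilde f(b)\dd a\dd b,\\
\PP(A'<\sigma g)&\to Z_{U,V}^{-2}\iint f(a)f(b)\,\Psi[\tilde f](a,g,b)\dd a\dd b .
\end{align*}

For fixed $g$, the first limit tends to $0$ as $x\to0$. Indeed, on $[g,\infty)$ the function $f$ is $O(e^{-\kappa y})$ uniformly in $x$, and it tends to $e^{-Uy}$, read as $0$ if $U=\infty$. So the bracket tends to $0$ and dominated convergence applies.

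For the second limit let $x\le\frac12$ and $g\le1$. The derivatives of $\Psi[\tilde f]$ up to order three are $O(e^{-\kappa'(a+b)})$, and $\Psi[\tilde f]$ vanishes when $abg=0$. Hence $|\Psi[\tilde f]|\le C\,abg\,e^{-\kappa'(a+b)}$. Since $\int af(a)e^{-\kappa'a}\dd a$ is bounded uniformly in $x$, the second limit is $O(g)$.

Letting $x\to0$ and then $g\to0$ gives $\lim_{x\to0}\limsup_N\PP(X\le xN)=0$. This completes the proof of (i).

(ii) For any finite $U,V$, Lemma~\ref{lem:red} gives
\[
\PP(X\le xN)=\frac{\EE^0\otimes\EE^0[\,WW';\ X\le xN\,]}{(\EE^0W)^2},
\]
where $W'$ is the weight of the second pair. By Donsker's theorem, $X/N$ and the variables $M/\sigma,\hat M/\sigma$ of both pairs converge jointly in law under $\PP^0\otimes\PP^0$. Here we use that Brownian motion has a unique maximizer, whose law has no atoms. By Doob's inequality, $M/\sigma$ and $\hat M/\sigma$ have bounded exponential moments of every fixed order. So the numerator and the denominator converge to entire functions of $(U,V)$, and the limit of the denominator is positive on $\R^2$. Together with (i) this proves (ii).
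\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Write $s=x$ and $t=1-x$. Polar coordinates give, for $0\le c\le1$,
\begin{gather*}
\iint e^{-(a^2+b^2)/2-cab}\dd a\dd b=K(c),\\
I(c):=\iint(a+b)^2e^{-(a^2+b^2)/2-cab}\dd a\dd b=2K(c)-2(1-c)K'(c).
\end{gather*}
Here $K(1)=1$. Since $(1-c^2)K'=cK-1$, we get $I(c)=2(1+K(c))/(1+c)$.

For $U=V=\infty$ we have $Z_{U,V}^2=\pi/2$ and
\[
D[f^\infty_s](a,b)=s^{-3}(a+b)\,e^{-(a^2+b^2)/2s}\,H(ab/s),\qquad H(z)=e^{-z}-1+z .
\]
Scaling $a$ and $b$ by $\sqrt{st}$ gives
\[
\pi st\,\rho_{\infty,\infty}(x)=\iint(a+b)^2e^{-(a^2+b^2)/2}H(sab)H(tab)\dd a\dd b .
\]
Now
\[
H(sz)H(tz)=e^{-z}-(1-tz)e^{-sz}-(1-sz)e^{-tz}+1-z+stz^2,
\]
so the integral equals
\[
I(1)-\big(I(s)+tI'(s)\big)-\big(I(t)+sI'(t)\big)+I(0)+I'(0)+stI''(0).
\]
We have $I(1)=2$, $I(0)=\pi+2$, $I'(0)=-\pi-4$, $I''(0)=3\pi+8$ and $I(c)+(1-c)I'(c)=Q(c)$. This proves~\eqref{eq:mc}.

For $U=0$ and $V=\infty$, let $f=f^0_s$ and $\tilde f=f^\infty_t$. Then $Z_{U,V}=1$. Write $D[f]=f'(0)f(a+b)-(\partial_a+\partial_b)(f(a)f(b))$, expand, and integrate by parts:
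\begin{align*}
\iint D[f]D[\tilde f]={}&f'(0)\tilde f'(0)\int yf(y)\tilde f(y)\dd y+2f'(0)\iint f'(a+b)\tilde f(a)\tilde f(b)\dd a\dd b\\
&+2\tilde f'(0)\iint\tilde f'(a+b)f(a)f(b)\dd a\dd b+2\int f\tilde f\int f'\tilde f'-2\Big(\int f'\tilde f\Big)^2 .
\end{align*}
Here $f'=2\gamma_s$ and $\tilde f=-\sqrt{2\pi}\,\gamma_t'$. Integrate by parts once more in the first and fourth terms, and in both variables in the third. What remains are Gaussian integrals over a half-line or a quadrant; the first term uses $\int\gamma_tf=\frac1\pi\arccos\sqrt s$. The five terms are, in order,
\[
\frac2\pi\,\frac{\arccos\sqrt s+\sqrt{st}}{s^{1/2}t^{3/2}},\qquad
\frac4\pi\,\frac{1-tK(t)}{t(1+t)},\qquad
-\frac{4K(s)}{\pi t},\qquad 2,\qquad -\frac{4s}{\pi t}.
\]
Half their sum is~\eqref{eq:mixed}.
\end{proof}

\noindent
\textbf{The remaining phases.\ } For $\alpha<\frac12$, let $R$ be the walk from $0$ whose steps are differences $\mathrm{Exp}(1-\alpha)-\mathrm{Exp}(\alpha)$ of independent exponential variables with these rates. It has negative drift. Let $T$ be its first time below $0$. This is the number of customers in a busy period of an M/M/1 queue, so
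\[
\PP(T=n+1)=\frac1{n+1}\binom{2n}n\alpha^n(1-\alpha)^{n+1},\qquad \EE T=\frac{1-\alpha}{1-2\alpha}.
\]
Splitting $R$ at its maximum and reversing the first part gives
\[
\PP(1+\operatorname{arg\,max}R=j)=\PP(T\ge j)\,\PP(R_n<0\text{ for all }n\ge1).
\]
These numbers sum to one, so they equal $\PP(T\ge j)/\EE T=\pi_\alpha(j)$.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
(i) Here $W=1$, and~\eqref{eq:argmax} is the maximizer of a walk with $N-1$ symmetric continuous steps. The formula is Sparre Andersen's theorem~\cite[Section XII.8]{F}.

(ii) Write $W=e^{-u(L_2(N)-L_1(N))}e^{-(u+v)\hat M}$. The first factor turns $\PP^0$ into the law $\QQ$ under which the steps of $L_1$ have rate $1-\alpha$ and those of $L_2$ have rate $\alpha$. Under $\QQ$, the variable $\hat M$ is the last step of $L_1$ plus the maximum of $N-1$ steps of a copy of $R$, read from the right end.

Since $e^{(1-2\alpha)R_n}$ is a martingale, $\sup R$ has exponential moments of all orders below $1-2\alpha$. Also $-(u+v)<1-2\alpha$, because $\beta>\alpha$. So if we number the steps from the right end, $e^{-(u+v)\hat M}$ converges in $L^1(\QQ)$ as $N\to\infty$. The density of $\PP^{u,v}\otimes\PP^{u,v}$ with respect to $\QQ\otimes\QQ$ is therefore uniformly integrable. It is also within $o(1)$, in $L^1$, of a function of the steps of index greater than $N/2$.

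Under $\QQ\otimes\QQ$, the function of $j$ in~\eqref{eq:argmax} moves as $R$. With probability tending to one, its maximizer is its maximizer over $j\le N/2$, which depends only on the steps of index at most $N/2$. Hence $X$ converges in law to $1+\operatorname{arg\,max}R$.

(iii) Let $\tau$ be the index at which $M$ is attained. On $\{\tau=k\}$,
\[
M=L_2(k)-L_1(k-1),\qquad \hat M=\big(L_1(N)-L_1(k-1)\big)-\big(L_2(N)-L_2(k)\big).
\]
Tilting $\PP^0$ by the resulting expression for $W$ gives a product law $\QQ_k$. Under it, the first $k-1$ steps of $L_1$ have rate $1-\alpha$ and the others have rate $\alpha$. The first $k$ steps of $L_2$ have rate $\alpha$ and the others have rate $1-\alpha$. There are always $N+1$ steps of rate $\alpha$, so the normalization does not depend on $k$. Thus
\[
\PP^{u,u}=\frac{\sum_k\QQ_k(\,\cdot\cap\{\tau=k\})}{\sum_k\QQ_k(\tau=k)}.
\]

Under $\QQ_k$, the function $L_2(j)-L_1(j-1)$ moves away from $j=k$ as two independent copies of $R$. So $\QQ_k(\tau=k)$ is at least $\pi_\alpha(1)^2$, and it tends to this value as $\min(k,N-k)\to\infty$. Moreover, up to probability $o(1)$, the event $\{\tau=k\}$ is decided by the steps within $\sqrt N$ of $k$. It follows that $\tau/N$ is asymptotically uniform. It also follows that, given $\tau=k\in[\varepsilon N,(1-\varepsilon)N]$, the walks obey the law of large numbers of $\QQ_k$, and their first $\lfloor\varepsilon N/2\rfloor$ steps have a law within $o(1)$ of $\QQ$ in total variation.

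Now take two copies, with $\tau/N\to s$ and $\tau'/N\to s'$ in $(0,1)$, and put $d=\frac1\alpha-\frac1{1-\alpha}>0$. On scale $N$, the function in~\eqref{eq:argmax} has slope $-d$ before $\min(s,s')$, slope $0$ between $s$ and $s'$, and slope $d$ after $\max(s,s')$. Its final value is $d(1-s-s')$. If $s+s'>1$, its maximizer is therefore $o(N)$, and it converges in law to $1+\operatorname{arg\,max}R$.

The event $s+s'>1$ has probability $\frac12$, so $\liminf\PP(X=j)\ge\frac12\pi_\alpha(j)$. By symmetry the same bound holds for $N+1-X$. These lower bounds have total mass one, so they are the limits.
\end{proof}

\noindent
\textbf{The exclusion process.\ } The next proof solves the Poisson equation for the current by averaging over an independent stationary profile. It is a zero temperature counterpart of the formula of Gu and Komorowski~\cite[Section 5]{GK} for the periodic KPZ equation.

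\begin{proof}[Proof of Theorem~\ref{thm:deriv}]
Encode $\eta$ by a height function $h$ on $\{0,\dots,N\}$ with $h(k)-h(k-1)=1-2\eta_k$. Let $T_ih$ be obtained by replacing $h(i)$ with one plus the minimum of $h$ over the neighbours of $i$ in $\{0,\dots,N\}$. This raises $h(i)$ by $2$ if a jump across bond $i$ is possible, and does nothing otherwise. The generator is $\mathcal L_pF(h)=\sum_ip_i(F(T_ih)-F(h))$.

For two height functions let $m(h',h)=\min_k(h'(k)+h(k))$. For the minimizing neighbour $k$ of $i$ we have
\[
h'(i)+T_ih(i)=h'(i)+1+h(k)\ge h'(k)+h(k).
\]
Therefore
\begin{equation}\label{eq:dual}
m(h',T_ih)=\min_{k\ne i}\big(h'(k)+h(k)\big)=m(T_ih',h).
\end{equation}

Let $h'$ encode a stationary configuration $\xi$, with $h'(0)=0$, and put $\Theta(h)=\EE\,m(h',h)$. By~\eqref{eq:dual}, $\mathcal L_p$ may be applied to $h'$ instead of $h$. The function $m(h',h)-h'(0)$ depends on $h'$ only through $\xi$, so its image under $\mathcal L_p$ has mean zero. The image of $h'(0)$ has mean $2J(p)$. Hence $\mathcal L_p\Theta=2J(p)$ identically.

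Now let $h$ encode a configuration $\eta$ that is stationary for other rates $\tilde p$. Since $\Theta(h)-h(0)$ depends only on $\eta$, we have $\EE\,\mathcal L_{\tilde p}\Theta(h)=2J(\tilde p)$. Subtracting gives
\[
2J(\tilde p)-2J(p)=\sum_i(\tilde p_i-p_i)\,\EE\big[m(h',T_ih)-m(h',h)\big].
\]
Up to a constant, $h'+h=2S$. By~\eqref{eq:dual}, the bracket is $2$ if $S$ has its only minimum at $i$, and $0$ otherwise. The stationary law is continuous in the rates, so letting $\tilde p\to p$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tasep}]
By~\cite{DEHP}, the stationary probability of $\eta$ is proportional to $\langle w|\prod_k(\eta_k\mathsf D+(1-\eta_k)\mathsf E)|w'\rangle$ whenever
\[
\mathsf{DE}=\mathsf D+\mathsf E,\qquad\langle w|\mathsf E=\alpha^{-1}\langle w|,\qquad\mathsf D|w'\rangle=\beta^{-1}|w'\rangle .
\]
These relations hold on the indices $n\ge1$ for $\mathsf D_{n,n'}=\mathbf 1\{n'-n\in\{0,1\}\}$, $\mathsf E=\mathsf D^{\mathsf T}$, $w_n=r^{n-1}$ and $w'_n=(r')^{n-1}$. All sums converge absolutely since $|rr'|<1$.

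Read $n$ as the gap between two walks that never meet and have fair steps in $\{0,1\}$. Then $\eta$ is the sequence of steps of the upper walk of such a pair, weighted by $r^{\text{initial gap}-1}(r')^{\text{final gap}-1}$. The weights may be negative, which does not affect the computation. Exchanging the two step sequences and complementing them preserves the gaps. So $1-\xi$ is the sequence of steps of the lower walk of a second such pair. Call the first pair $(y_3,y_4)$ and the second $(y_1,y_2)$. Then $y_2-y_3=S$ up to a constant.

Lemma~\ref{lem:pf} holds for these walks, with $\psi^r_k$ in place of $\phi^u_k$, the weights above in place of the exponentials, and non-collision in place of interlacing. Indeed the case $k=0$ is the same computation, and a forbidden step produces two equal coordinates, where the pfaffian vanishes. In particular each pair has total mass $\sum_a\psi^r_i(a)\psi^{r'}_{N-i}(a)$.

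Translate the pairs so that $y(i)=(a,0,0,-b)$ with $a,b\ge1$. The walk $S$ has its only minimum at $i$ exactly when $y_2>y_3$ at all other times. This forces the $i$-th steps of $y_2$ and $y_3$, at the cost of a factor $\frac14$, and gives $y(i-1)=(a-\epsilon_1,0,-1,-b-\epsilon_4)$ with $\epsilon_1,\epsilon_4\in\{0,1\}$. Averaging $\pf[\psi^r_{i-1}(y_k-y_l)]$ over $\epsilon_1,\epsilon_4$ gives $\Delta^r_i(a,b)$. The times after $i$ contribute $\frac14\Delta^{r'}_{N-i}(a,b)$ in the same way. With Theorem~\ref{thm:deriv} this proves~\eqref{eq:tasep}. The function $\psi^r_k(d)$ is a polynomial in $r$ and is geometric in $d$ for $d>k$, so the right side of~\eqref{eq:tasep} is rational. So is the left side, and the identity extends.

For the limit, put $\varsigma=\sqrt{N/2}$ and let $\nabla$ be the forward difference. Let $q_k$ be the $k$-fold convolution of the law $(\frac14,\frac12,\frac14)$ on $\{-1,0,1\}$, where $k/N\to x$. Its characteristic function is $\cos^{2k}(t/2)$. On the segments $t\pm\mathrm i\theta/\varsigma$ with $|t|\le\pi$, this is bounded by $Ce^{-ckt^2}$. As in Lemma~\ref{lem:clt}, it follows that for $m\le2$
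\[
\varsigma^{m+1}\nabla^mq_k(\lfloor\varsigma y\rfloor)\to\gamma_x^{(m)}(y)
\]
uniformly, with a bound $C_\theta e^{-\theta|y|}$ for each $\theta$. Now
\[
\psi^r_k(n)=\sum_{d\ge1}r^{d-1}\big(q_k(n-d)-q_k(n+d)\big).
\]
If $|r|<1$, then for $m=0,1$ the functions $\varsigma^{m+2}\nabla^m\psi^r_k(\lfloor\varsigma y\rfloor)$ converge to $\sqrt{2/\pi}\,(1-r)^{-2}(f^\infty_x)^{(m)}(y)$, with an exponentially decaying bound. If $r=1$, the functions $\varsigma^m\nabla^m\psi^r_k(\lfloor\varsigma y\rfloor)$ converge boundedly to $(f^0_x)^{(m)}(y)$. Finally, with $\bar\psi=\bar\psi^r_{i-1}$,
\[
\Delta^r_i(a,b)=\nabla\psi^r_{i-1}(0)\,\psi^r_i(a+b)-\nabla\bar\psi(a-1)\,\bar\psi(b)-\bar\psi(a-1)\,\nabla\bar\psi(b-1),
\]
which is a discrete form of~\eqref{eq:D}. At least one of $|r|,|r'|$ is less than $1$, so dominated convergence applies to the Riemann sums in~\eqref{eq:tasep}. It gives $16\varsigma^2\,\partial J/\partial p_i\to2\rho_{U,V}(x)$, as claimed.
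\end{proof}

\end{document}
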